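\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{repcolored}{Theorem~\ref{thm:colored}}
\newtheorem*{repequiv}{Theorem~\ref{thm:equiv}}
\newtheorem*{repgenus}{Theorem~\ref{thm:genus}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Equivariant Multisections and the Regular Genus in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, connected manifold of dimension $n\geq 3$, smooth or piecewise linear.
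We give an explicit formula that turns any colored triangulation of $M$ into a multisection.
Because the formula is natural, every finite group action on $M$ preserves a multisection, with a standard action on each handle and with all triangulated submanifolds of codimension at least two in bridge position.

The central surface is the surface of Gagliardi's regular embedding, and a multisection diagram is given by bicolored cycles of the dual graph.
As an application, the multisection genus of a PL manifold is at most its regular genus.
The equivariant existence theorem and this inequality were previously known in dimensions three and four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Heegaard splittings and the trisections of Gay and Kirby~\cite{GK} are the first two cases of the \emph{multisections} of Ben Aribi, Courte, Golla, and Moussard~\cite{BCGM}.
A multisection divides a closed $n$--manifold into $n-1$ sectors so that the intersection of all of them is a surface, while the sectors and all their other intersections are $1$--handlebodies.
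Existence was proved for $n=5$ in~\cite{BCGM}, and recently for all $n$ by Courte, Moussard, Ren, and Zhou~\cite{CMRZ}; Sadykov~\cite{Sad} has since obtained a more general theorem in the PL category.
The proofs in~\cite{CMRZ,Sad} improve an arbitrary decomposition one handle at a time, making choices at every step.

Two features of the low-dimensional theory call for a construction without such choices.
The first is symmetry.
Equivariant Heegaard splittings are a classical tool for studying finite group actions on $3$--manifolds~\cite{Zim}, and Meier and Scott~\cite{MS} proved that every smooth, orientation-preserving finite group action on a closed $4$--manifold preserves a trisection.
Does every finite group action, in any dimension, preserve a multisection?

The second is the link with crystallization theory.
In 1981, Gagliardi~\cite{Gag} extended the Heegaard genus to PL manifolds of every dimension.
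His \emph{regular genus} is the least genus of certain surfaces attached to colored triangulations.
For $n=3$ these are Heegaard surfaces, and for $n=4$ Casali and Cristofori~\cite{CC} showed that the regular genus bounds the trisection genus from above.
Are Gagliardi's surfaces always central surfaces of multisections?

To our knowledge, both questions have been open for every $n\geq5$.
We answer both affirmatively with one formula.
A colored triangulation of $M$ has barycentric coordinates $x_0,\dots,x_n\colon M\to[0,1]$, one for each color.
For $1\leq j\leq n-1$, put
\begin{equation}\label{eq:formula}
\ell_j=x_j-j^2x_0-(n-j)^2x_n,
\qquad
X_j=\{\ell_j\geq \ell_i\text{ for all }i\}.
\end{equation}

\begin{repcolored}
For every colored triangulation of a closed, connected PL manifold $M$ of dimension $n\geq3$, the sets $X_1,\dots,X_{n-1}$ form a multisection of $M$.
It is equivariant with respect to the group of color-preserving automorphisms, and its central surface is the regular surface of the triangulation.
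\end{repcolored}

Equivariance here means more than invariance of the sectors.
Following~\cite{MS}, we require each handlebody to split invariantly into handles on which the stabilizers act in a standard way; see Definition~\ref{def:equiv}.
Barycentric subdivisions are colored, so Theorem~\ref{thm:colored} applies to all PL actions.
In Section~\ref{sec:smooth} we show that the same formula, applied to smoothed coordinates, works in the smooth category.

\begin{repequiv}
Let a finite group $G$ act on a closed, connected manifold $M$ of dimension $n\geq3$, in the smooth or PL category.
Then $M$ has a $G$--equivariant multisection in that category.
Given an invariant triangulation $T$, the multisection can be chosen so that every closed submanifold of codimension at least two that is a subcomplex of $T$ is in equivariant bridge position.
\end{repequiv}

No orientability is assumed, either of $M$ or of the action.
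The submanifolds may intersect one another.
For a smooth action, they can be taken to include all components of codimension at least two of the fixed-point sets of subgroups.

In Section~\ref{sec:diagrams} we read off a diagram and compare the two notions of genus.

\begin{repgenus}
The multisection genus of a closed, connected PL manifold of dimension $n\geq3$ is at most its regular genus.
It is also at most $(n-1)(t-2)/4$ if the manifold has a colored triangulation with $t$ simplices of dimension $n$.
\end{repgenus}

Several ingredients of the proofs come from earlier work.
Rubinstein and Tillmann~\cite{RT} decompose manifolds using maps that are linear on each simplex, assigning each color to one sector; see also~\cite{Sad}.
With $n-1$ sectors, that method yields pieces with spines of dimension at most two, and for $n=4$ Bell, Hass, Rubinstein, and Tillmann~\cite{BHRT} reach $1$--handlebodies by altering the triangulation.
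The new point in~\eqref{eq:formula} is that the colors $0$ and $n$ are shared among all the sectors, with weights in convex position.
The underlying description of a polygon as a plane section of a simplex is that of Gale duality~\cite[Chapter~6]{Zie}.
Obtaining equivariance by cutting every simplex of an invariant triangulation in the same way is the method used for $n=4$ in~\cite{MS}.

Section~\ref{sec:examples} treats branched coverings and projective spaces, and Section~\ref{sec:questions} lists two questions.

\section{Background on colored triangulations}\label{sec:background}

We use~\cite{RS} for PL topology and~\cite{FGG} for crystallization theory.
Throughout, $M$ is a closed, connected manifold of dimension $n\geq3$.
PL submanifolds are locally flat, and a PL action is one that is simplicial for some triangulation.
In a triangulation of a smooth manifold, every closed simplex is required to be smoothly embedded.
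The \emph{genus} of a closed, connected surface $\Sigma$ is $1-\chi(\Sigma)/2$, whether or not $\Sigma$ is orientable.

The \emph{colors} are $0,1,\dots,n$, ordered cyclically.
Let
\[
\Delta=\{x\in\R^{n+1}: x_i\geq0,\ x_0+\dots+x_n=1\},
\qquad Z(x)=\{i:x_i=0\}.
\]
A \emph{colored triangulation} of $M$ presents $M$ as a union of finitely many copies of $\Delta$, with facets glued in pairs by identity maps.
It need not be a simplicial complex.
The identity maps of the copies combine to a map
\[
x=(x_0,\dots,x_n)\colon M\to\Delta,
\]
which is invariant under all color-preserving automorphisms.

The dual graph $\Gamma$, often called a \emph{gem}, has a vertex for each copy of $\Delta$ and an edge of color $i$ for each gluing along $\{x_i=0\}$.
For a set $S$ of colors, an \emph{$S$--residue} is a component of the graph obtained from $\Gamma$ by deleting the edges with colors outside $S$.
Write $g_S$ for the number of $S$--residues.
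The points of $M$ over $q\in\Delta$ correspond to the $Z(q)$--residues.

Each $\{i,j\}$--residue is a cycle.
Attaching a disk to $\Gamma$ along every $\{i,i+1\}$--cycle, for all $i\in\Z_{n+1}$, gives a closed, connected surface, which we call the \emph{regular surface} of the triangulation.
The \emph{regular genus} of $M$ is the least genus of such a surface~\cite{Gag}.
Other cyclic orders are accounted for by renaming the colors.

The following standard transversality statement will give us all of our local models.

\begin{lemma}\label{lem:local}
Let $y\in M$ lie in the interior of a simplex $\sigma$, and let $f\colon\R^{n+1}\to\R^a$ be a linear map such that $f\circ x$ vanishes at $y$ and is a submersion on $\sigma$.
Then $f\circ x$ is the projection $\R^{n-a}\times\R^a\to\R^a$ in some PL chart centered at $y$.
If $y$ lies in a closed submanifold $N$ that is a subcomplex, we may also arrange that $N$ has the form $\R^b\times\R^a$ in this chart.
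\end{lemma}

\begin{proof}
Near $x(y)$, the simplex $\Delta$ is affinely the product of the face $x(\sigma)$ and an orthant.
Gluing these products identifies a neighborhood of $y$ with an open subset of $\sigma\times cL$, where $cL$ is the cone on the link $L$ of $\sigma$.
In these coordinates, $f\circ x$ has the form $(w,c)\mapsto f(x(w))+\phi(c)$, where $\phi$ is PL and vanishes at the cone point.
Let $s$ be a linear right inverse of the derivative of $f\circ x$ on $\sigma$.
The change of coordinates $(w,c)\mapsto(w+s\phi(c),c)$ removes the term $\phi$ and preserves every subcomplex.

It remains to recall that $L$ is a PL sphere and that the link of $\sigma$ in $N$ is unknotted in $L$.
Indeed, an iterated suspension of this pair is the link pair of $y$, which is standard, and one descends by taking links of suspension points.
\end{proof}

\section{Definitions and conventions}\label{sec:definitions}

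A \emph{ball-system} for a compact manifold $Y$ is a finite collection of disjoint, neatly embedded balls of codimension one that cut $Y$ into balls.
We refer to both kinds of balls as the \emph{cells} of the system.
A connected $Y$ is a \emph{$1$--handlebody} if it has a ball-system.
In the smooth category, corners are rounded before applying these terms.

Put $J=\{1,\dots,n-1\}$.
For nonempty $I\subseteq J$, let $\R^I/\R$ be the quotient of $\R^I$ by the constant vectors.
It is divided into cones indexed by $I$, according to which coordinate is largest.

\begin{definition}[\cite{BCGM,CMRZ}]\label{def:multi}
A \emph{multisection} of $M$ is a decomposition $M=X_1\cup\dots\cup X_{n-1}$ into closed \emph{sectors} whose intersections $X_I=\bigcap_{j\in I}X_j$ satisfy the following.
\begin{enumerate}
\item Near a point lying in exactly the sectors indexed by $I$, the decomposition is modeled on $\R^{n+1-|I|}\times(\R^I/\R)$.
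\item For $\varnothing\neq I\subsetneq J$, the piece $X_I$ is a $1$--handlebody of dimension $n+1-|I|$.
\item The \emph{central surface} $\Sigma=X_J$ is a closed, connected surface.
\end{enumerate}
The \emph{multisection genus} of $M$ is the least genus of a central surface.
\end{definition}

An action on a ball is \emph{standard} if it is equivalent to an orthogonal action, in the smooth category, or to the cone on its boundary action, in the PL category.

\begin{definition}\label{def:equiv}
Let $G$ act on $M$.
A multisection is \emph{$G$--equivariant} if each sector is invariant and each $X_I$, for $\varnothing\neq I\subsetneq J$, is equipped with an invariant ball-system in which the stabilizer of every cell acts on that cell by a standard action.
\end{definition}

In the smooth category, this says that the actions on the pieces are \emph{linearly parted} in the sense of~\cite{MS}.

\begin{definition}\label{def:bridge}
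A closed submanifold $N\subset M$ of codimension at least two is in \emph{equivariant bridge position} with respect to a $G$--equivariant multisection if the following hold.
\begin{enumerate}
\item At each point of $N$, the local model can be chosen so that $N=\R^b\times(\R^I/\R)$.
\item For $\varnothing\neq I\subsetneq J$, the submanifold $N$ misses the ball-system of $X_I$ and meets each complementary ball $C$ in the empty set or in one unknotted disk.
\item The action of the subgroup preserving both $C$ and $N$ has a standard model in which this disk is linear, in the smooth category, or a subcone, in the PL category.
\end{enumerate}
\end{definition}

Condition (2) makes $N\cap X_I$ a union of boundary-parallel disks, so $N$ is in bridge position in the sense of~\cite{MZ,CMRZ}.

\section{Existence in the PL category}\label{sec:pl}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:colored}
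For every colored triangulation of a closed, connected PL manifold $M$ of dimension $n\geq3$, the sets $X_1,\dots,X_{n-1}$ of~\eqref{eq:formula} form a multisection of $M$.
It is equivariant with respect to the group of color-preserving automorphisms, and its central surface is the regular surface of the triangulation.
\end{theorem}

We first work in one simplex, where each piece is cut into convex blocks (Proposition~\ref{prop:simplex}).
Each block contains a point that lies on every facet of $\Delta$ met by the block.
When the simplices are glued, the blocks therefore assemble into cones, and these cones are the cells.

\subsection{Decomposing the simplex}

Regard the $\ell_j$ as linear forms on $\R^{n+1}$.
Let $P_I$ be the set of $x\in\Delta$ at which $\ell_j(x)=\max_i\ell_i(x)$ for all $j\in I$, so that $X_I=x^{-1}(P_I)$.

On $\R^3$, with coordinates $(u,v,m)$, consider the forms
\[
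\lambda_0=u,\qquad \lambda_n=v,\qquad \lambda_j=m+j^2u+(n-j)^2v\quad(j\in J).
\]
Let $R$ be the cone on which they are all nonnegative.

\begin{lemma}\label{lem:polygon}
The set $R$ is the cone over a convex $(n+1)$--gon whose sides, in cyclic order, are $s_i=R\cap\{\lambda_i=0\}$ for $i=0,\dots,n$.
\end{lemma}

\begin{proof}
The part of $R$ where $u+v=0$ is the ray $u=v=0$, $m\geq0$.
Away from the origin, only $\lambda_0$ and $\lambda_n$ vanish on this ray.
On the slice $u+v=1$, write $v=\tau/n$.
The slice is then the region
\[
0\leq\tau\leq n,\qquad m\geq\max_{j\in J}\,(2j\tau-j^2-n\tau).
\]
Since $2j\tau-j^2=\tau^2-(j-\tau)^2$, the maximum is attained exactly by the elements of $J$ nearest to $\tau$.
Thus the lower boundary consists of $s_1,\dots,s_{n-1}$, in that order, and it joins the vertical sides $s_0$ and $s_n$.
\end{proof}

We describe subcones of $R$ by the corresponding subsets of the polygon.
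Define
\[
p(x)=\bigl(x_0,\ x_n,\ \max_j\ell_j(x)\bigr).
\]
For every color $i$ we have $x_i\leq\lambda_i(p(x))$, with equality precisely when $i\in\{0,n\}$ or $x\in P_{\{i\}}$.
In particular, $p$ maps $\Delta$ into $R\setminus\{0\}$.

For nonempty $I\subseteq J$, put $\widehat I=I\cup\{0,n\}$, and let $E_I\subseteq\R^{n+1}$ be the subspace on which the $\ell_j$ with $j\in I$ have a common value $m$.
Then $r=(x_0,x_n,m)\in\R^3$ and the $x_j$ with $j\in J\setminus I$ are linear coordinates on $E_I$.
In these coordinates, the cone over $P_I$ is given by
\begin{equation}\label{eq:box}
r\in R,\qquad 0\leq x_j\leq\lambda_j(r)\quad(j\in J\setminus I),\qquad x_i=\lambda_i(r)\quad(i\in\widehat I),
\end{equation}
and $p(x)=r$ there.

Now suppose $I\neq J$.
Fix $j_0\in I$ and $k\in J\setminus I$.
For each color $i\notin\{k-1,k,k+1\}$, choose a chord $c_i$ of the polygon from an interior point of $s_k$ to an interior point of $s_i$, with these $n-2$ chords pairwise disjoint.
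They divide the polygon into $n-1$ closed regions $R_i$, indexed by the colors $i\notin\{k-1,k\}$.
The region $R_i$ contains the vertex $s_i\cap s_{i+1}$ and meets only the sides $s_k$, $s_i$, and $s_{i+1}$.

Let $\eta_i$ be a nonzero linear form on $\R^3$ vanishing on $c_i$, and put $h_i=\eta_i(x_0,x_n,\ell_{j_0})$.
The \emph{walls} for $I$ are the forms $h_i$ and the forms $\ell_{j_0}-\ell_j$ with $j\neq j_0$.
The \emph{blocks} of $P_I$ are the convex polytopes $Q=P_I\cap p^{-1}(A)$, where $A$ is a region or a chord.
Each block is assigned a set of colors:
\[
S(Q)=
\begin{cases}
(J\setminus I)\cup\{i,i+1\} & \text{if }A=R_i,\\
(J\setminus I)\cup\{i\} & \text{if }A=c_i.
\end{cases}
\]

\begin{proposition}\label{prop:simplex}
With this notation, the following hold.
\begin{enumerate}
\item The set $P_J$ is an $(n+1)$--gon whose sides, in cyclic order, are its intersections with the facets $\{x_0=0\},\dots,\{x_n=0\}$.
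\item The walls vanishing at a point $x\in P_I$ define a submersion on the open face of $\Delta$ containing $x$.
\item Every point $x$ of a block $Q$ has $Z(x)\subseteq S(Q)$.
\item Every block $Q$ contains a point $q$ with $Z(q)=S(Q)$ such that each wall vanishing at $q$ vanishes on all of $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Lemma~\ref{lem:polygon} together with~\eqref{eq:box} for $I=J$.

For part (2), let $I'\supseteq I$ be the set of all $j$ with $x\in P_{\{j\}}$.
The walls $\ell_{j_0}-\ell_j$ vanishing at $x$ are independent and cut out $E_{I'}$.
We claim that the coordinates $x_i$ and the forms $h_i$ vanishing at $x$ are independent on $E_{I'}$.
Some of them are coordinates $x_j$ with $j\in J\setminus I'$.
The others are forms $\lambda_i$ or $\eta_i$ in the variable $r$ that vanish at $p(x)$.
There are at most two of the latter, and if there are two, they define adjacent sides, or a chord and a side on which it ends.
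This proves the claim.

Hence the walls and coordinates vanishing at $x$ are independent on $\R^{n+1}$.
They remain so after adjoining $x_0+\dots+x_n$, which does not vanish at $x$.
Part (2) follows.

For part (3), the colors of $J\setminus I$ belong to $S(Q)$, so consider $z\in\widehat I$ with $x_z=0$.
By~\eqref{eq:box}, $A$ meets $s_z$.
Since $k\notin\widehat I$, we get $z\in\{i,i+1\}$ if $A=R_i$, and $z=i$ if $A=c_i$.

For part (4), choose a nonzero $r\in A$ such that $\lambda_z(r)=0$ exactly when $z\in S(Q)\cap\widehat I$.
If $A=R_i$, then $r$ is the vertex $s_i\cap s_{i+1}$, a nearby point of one of these two sides, or a nearby interior point; in each case we take it off the chords.
If $A=c_i$, then $r$ is the endpoint on $s_i$ or an interior point of the chord.
Set $x_j=0$ for $j\in J\setminus I$ in~\eqref{eq:box}, and rescale the resulting nonzero vector to a point $q\in Q$.
Then $Z(q)=S(Q)$.
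For $j\in J\setminus I$ we have $\lambda_j(r)>0$, so $\ell_{j_0}-\ell_j$ is positive at $q$.
The only form $h_i$ that can vanish at $q$ is the one defining $A$, when $A$ is a chord.
\end{proof}

For each block, fix a point $q$ as in part (4), and call it the \emph{center} of $Q$.
We can now write
\begin{equation}\label{eq:block}
Q=\{x\in\Delta: f(x)=0\text{ and }e_b(x)\geq0\text{ for all }b\},
\end{equation}
where $f=(f_1,\dots,f_a)$ lists the walls vanishing at $q$, and the $e_b$ are the other walls, with signs chosen so that $e_b(q)>0$.

\subsection{Gluing the simplices}

\begin{proposition}\label{prop:cone}
Let $Q$ be a block with center $q$.
The components of $x^{-1}(Q)$ correspond to the $S(Q)$--residues.
Each component $C$ is a PL ball whose boundary is the locus where some $e_b\circ x$ vanishes.
It is the cone on this boundary from the unique point $\widetilde q\in C$ over $q$, and every color-preserving automorphism preserving $C$ respects the cone structure.
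\end{proposition}

\begin{proof}
Put $S=S(Q)$, and let $\partial_0Q\subset Q$ be the locus where some $e_b$ vanishes.
A ray from $q$ into $Q$ leaves $Q$ at a point where an inequality that is strict at $q$ becomes an equality.
The coordinates $x_z$ with $z\in S$ vanish at $q$, and the other coordinates never vanish on $Q$.
So the ray leaves through $\partial_0Q$, which it meets exactly once.
Thus $Q$ is the cone $q*\partial_0Q$, and $Q\cap\{x_z=0\}$ is a subcone for each $z\in S$.

The set $x^{-1}(Q)$ is made of one copy of $Q$ for each vertex of $\Gamma$.
These copies are glued along the subcones just described, according to the edges with colors in $S$.
The copies in one $S$--residue therefore form a cone $C$ with a single apex $\widetilde q$, and distinct residues give disjoint cones.
Automorphisms permute the copies of $Q$ by identity maps, so they respect the cone structures.

Near $\widetilde q$, the set $C$ is the zero set of $f\circ x$.
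By Proposition~\ref{prop:simplex}(2) and Lemma~\ref{lem:local}, it is a PL manifold without boundary there.
The base of the cone is a link of $\widetilde q$, hence a PL sphere, so $C$ is a PL ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colored}]
Proposition~\ref{prop:simplex}(2) and Lemma~\ref{lem:local} show that the walls vanishing at any point of $X_I$ are part of a PL coordinate system near that point.
Taking $I$ to be a singleton gives condition (1) of Definition~\ref{def:multi}.
For general $I\subsetneq J$, we also learn that the sets $X_I\cap\{h_i\circ x=0\}$ are neatly embedded hypersurfaces in $X_I$.
They are disjoint because the chords are.

By Proposition~\ref{prop:cone}, the components of these hypersurfaces are balls, they cut $X_I$ into balls, and all stabilizers act by standard actions.
Every set involved is a preimage under $x$, so it is invariant.

By Proposition~\ref{prop:simplex}(1), the surface $\Sigma=X_J$ is tiled by $(n+1)$--gons, one for each vertex of $\Gamma$, with their $i$th sides glued according to the edges of color $i$.
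The dual tiling has $1$--skeleton $\Gamma$, and its faces are bounded by the $\{i,i+1\}$--cycles.
Hence $\Sigma$ is the regular surface, and it is connected.
Finally, every block meets $P_J$, so every cell of $X_I$ meets $\Sigma$, and $X_I$ is connected.
\end{proof}

\subsection{Triangulated submanifolds}

\begin{proposition}\label{prop:bridge}
Let $N\subset M$ be a subcomplex on which $x_0=x_n=0$.
Then $N$ misses the ball-system of each $X_I$, and it meets each complementary ball in the empty set or in a subcone containing the apex.
If $N$ is a closed submanifold, then it is in equivariant bridge position.
\end{proposition}

\begin{proof}
The map $p\circ x$ sends $N$ to the vertex $s_n\cap s_0$, which lies in $R_n$ and on no chord.
So $N$ misses the ball-system, and it can meet only the cells $C$ over the block $Q=P_I\cap p^{-1}(R_n)$.
For this block, $S(Q)$ consists of all colors outside $I$.

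Let $y\in N\cap C$.
The smallest simplex containing $y$ lies in $N$.
Since $Z(x(y))\subseteq Z(q)$, this simplex contains $\widetilde q$, and so it contains the whole cone segment through $y$.
Thus $N\cap C$ is a subcone.

Suppose that $N$ is a closed submanifold.
Lemma~\ref{lem:local} gives condition (1) of Definition~\ref{def:bridge} and shows that $N\cap C$ is locally flat in $C$ at $\widetilde q$.
Therefore $(C,N\cap C)$ is the cone on an unknotted sphere pair, which gives conditions (2) and (3).
\end{proof}

\section{Existence for smooth actions}\label{sec:smooth}

We now prove the equivariant existence theorem.

\begin{theorem}\label{thm:equiv}
Let a finite group $G$ act on a closed, connected manifold $M$ of dimension $n\geq3$, in the smooth or PL category.
Then $M$ has a $G$--equivariant multisection in that category.
Given an invariant triangulation $T$, the multisection can be chosen so that every closed submanifold of codimension at least two that is a subcomplex of $T$ is in equivariant bridge position.
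\end{theorem}

The work that remains is in the smooth case, where the cone actions of Proposition~\ref{prop:cone} must be replaced by orthogonal ones.
Until the proof of Theorem~\ref{thm:equiv}, let $M$ be a smooth manifold with a colored triangulation, and let $G$ act smoothly by color-preserving automorphisms.

\subsection{Smoothing the coordinates}

Call a continuous vector field on an open subset of $M$ \emph{stratified} if it is tangent to every open simplex.
For such a field $\xi$, the derivative $\xi x$ is defined and continuous, since it can be computed in any closed $n$--simplex containing the given point.
A smooth vector field on an open subset of $\Delta$ that is tangent to all faces lifts to a stratified field on its preimage, because the lifts to adjacent simplices agree on common faces.

The next lemma is the usual smoothing of Lipschitz functions with control of directional derivatives; cf.~\cite{GS}.

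\begin{lemma}\label{lem:mollify}
There are smooth, $G$--invariant maps $x^\eps\colon M\to\R^{n+1}$, with derivatives bounded independently of $\eps$, such that $x^\eps\to x$ uniformly as $\eps\to0$ and $\xi x^\eps\to\xi x$ locally uniformly for every stratified field $\xi$.
\end{lemma}

\begin{proof}
Use a smooth partition of unity to write $x$ as a sum of Lipschitz maps $\psi$, each supported in a chart.
Convolve each $\psi$ with a mollifier $\kappa_\eps$.
The function $\xi\psi$ is continuous and equals $d\psi(\xi)$ almost everywhere, so
\[
\xi(\psi*\kappa_\eps)(y)=\bigl((\xi\psi)*\kappa_\eps\bigr)(y)+\int d\psi_{y'}\bigl(\xi(y)-\xi(y')\bigr)\kappa_\eps(y-y')\,dy'.
\]
The first term tends to $\xi\psi$ and the second to zero, locally uniformly.
Sum the convolutions and average over $G$.
The convergence persists because $G$ carries stratified fields to stratified fields.
\end{proof}

\subsection{Linear handles}

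Define $X_j^\eps$ by~\eqref{eq:formula}, with $x^\eps$ in place of $x$.

\begin{proposition}\label{prop:smooth}
For all sufficiently small $\eps$, the sets $X_j^\eps$ form a smooth $G$--equivariant multisection, of the same genus as the multisection of Theorem~\ref{thm:colored}.
Every smooth closed submanifold $N$ that is a subcomplex of $\{x_0=x_n=0\}$ is in equivariant bridge position with respect to it.
\end{proposition}

\begin{proof}
There are finitely many subcomplexes, so we may treat one $N$, possibly empty, at a time, replacing $G$ by the subgroup that preserves it.
Stratified fields are tangent to $N$.
We will repeatedly use the following consequence of Lemma~\ref{lem:mollify}: a strict inequality involving $x$ and its derivatives along stratified fields, valid on a compact set, remains valid for $x^\eps$ on a fixed neighborhood of that set once $\eps$ is small.

\smallskip
\textbf{Step 1: Local models.}
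Let $y\in X_I$, and let $f=(f_1,\dots,f_a)$ list the walls vanishing at $x(y)$.
By Proposition~\ref{prop:simplex}(2), there are vectors dual to the $f_b$ and tangent to the open face containing $x(y)$.
As constant fields, they are tangent to all faces near $x(y)$.
They lift to stratified fields $\omega_1,\dots,\omega_a$ near $y$, and
\begin{equation}\label{eq:dual}
\omega_c(f_b\circ x^\eps)\longrightarrow\delta_{bc}.
\end{equation}
So $f\circ x^\eps$ is a submersion near $y$, as is its restriction to $N$, and their derivatives have right inverses bounded independently of $\eps$.

By compactness, the sets $X_j^\eps$ and $N$ have the required local models, and the sets $\{h_i\circ x^\eps=0\}$ cut out disjoint neat hypersurfaces in $X_I^\eps$.
At most one $h_i$ vanishes at any point of $P_I$, and each chord has a region on either side.
Hence every pattern of signs of the $h_i$ that occurs on $X_I^\eps$ already occurs on $P_I$.
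The hypersurfaces and the pieces into which they cut $X_I^\eps$ are therefore the sets
\[
\{f\circ x^\eps=0\text{ and }e_b\circ x^\eps\geq0\text{ for all }b\},
\]
with $f$ and $e_b$ as in~\eqref{eq:block} for some block $Q$.

Such a set lies in any given neighborhood of $x^{-1}(Q)$ once $\eps$ is small.
It thus splits into compact parts $C^\eps$, one near each cell $C$ over $Q$.
By Proposition~\ref{prop:bridge}, $C^\eps$ misses $N$ unless the apex $\widetilde q$ of $C$ lies in $N$.
Let $H$ be the stabilizer of $C$.
We show that $C^\eps$ is a ball with an orthogonal $H$--action, in which $N\cap C^\eps$ is empty or linear.

\smallskip
\textbf{Step 2: A small linear ball.}
Choose an $H$--equivariant chart centered at $\widetilde q$ with values in $T_{\widetilde q}M$.
If $\widetilde q\in N$, choose it to carry $N$ into $T_{\widetilde q}N$; such a chart is obtained by averaging a submanifold chart.
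Let $W\cong\R^a$ be the span of the vectors $\omega_b(\widetilde q)$ from Step~1.
The group $H$ fixes the smallest simplex containing $\widetilde q$ pointwise, so it fixes $W$.
Choose an invariant complement $V$ with an invariant inner product, and write points of the chart as $(z,w)\in V\oplus W$.

Put $F^\eps=f\circ x^\eps$.
The fields $\omega_b$ are continuous and the derivatives of $F^\eps$ are uniformly bounded.
So~\eqref{eq:dual} gives a fixed neighborhood of the origin and a constant $L>0$ such that, for small $\eps$,
\[
\|\partial_wF^\eps-\mathrm{id}\|\leq\tfrac12,\qquad \|\partial_zF^\eps\|\leq L
\]
on that neighborhood.
Also $F^\eps(0)\to0$.
Take $\delta>0$ so small that the box $B=\{|z|\leq\delta,\ |w|\leq4L\delta\}$ lies in the neighborhood and all the $e_b\circ x$ are positive on $B$.
On $B$ we have
\begin{equation}\label{eq:graph}
|F^\eps(z,w)|\geq\tfrac12|w|-L|z|-|F^\eps(0)|.
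\end{equation}

For $|z|\leq\delta$ and small $\eps$, the map $w\mapsto w-F^\eps(z,w)$ is a contraction of $\{|w|\leq4L\delta\}$ into its interior.
Hence $D^\eps=C^\eps\cap B$ is the graph of a smooth map defined on the ball $\{|z|\leq\delta\}\subset V$.
Projection to $V$ identifies $D^\eps$ equivariantly with this ball.
If $\widetilde q\in N$, then $W\subseteq T_{\widetilde q}N$, so $N\cap D^\eps$ corresponds to a linear subspace.

\smallskip
\textbf{Step 3: The rest is a collar.}
The radial field $x-q$ is tangent to all faces on the open set $\{x\in\Delta:Z(x)\subseteq S(Q)\}$.
It lifts to a stratified field $\xi$ near $C$.
On $C$ we have $\xi(f\circ x)=0$, and also:
\begin{enumerate}
\item[(a)] $\xi|x-q|^2=2|x-q|^2>0$ away from $\widetilde q$;
\item[(b)] $\xi(e_b\circ x)=-e_b(q)<0$ wherever $e_b\circ x=0$;
\item[(c)] $\xi|z|^2>0$ on $C\cap B\cap\{|z|=\delta\}$, provided $\delta$ was chosen small enough.
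\end{enumerate}
To see (c), note that $\xi(y)=y+o(|y|)$ in the chart, because each simplex is smoothly embedded.
Letting $\eps\to0$ in~\eqref{eq:graph} gives $|w|\leq2L|z|$ on $C\cap B$, so $\xi|z|^2=2|z|^2+o(|z|^2)$ there.

Fix such a $\delta$, and put $A^\eps=C^\eps\setminus\Int D^\eps$.
For small $\eps$, the inequalities (a)--(c) hold on $A^\eps$ with $x^\eps$ in place of $x$, with a margin independent of $\eps$.
Moreover, $\xi F^\eps\to0$ uniformly on $A^\eps$.
Using the bounded right inverses of Step~1, we may correct $\xi$ by a uniformly small amount at each point of $A^\eps$ so that it becomes tangent to $\{F^\eps=0\}$, remains tangent to $N$ at points of $N$, and still satisfies the three inequalities.

These inequalities are open, convex, and $H$--invariant.
Extend the corrected vectors locally to smooth fields on $\{F^\eps=0\}$ tangent to $N$, patch them with a partition of unity, and average over $H$.
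The result is a smooth invariant field on $A^\eps$, tangent to $N$, that increases $|x^\eps-q|^2$, enters through $\partial D^\eps$, and exits through every face of $\partial C^\eps$.
By compactness, every flow line runs from $\partial D^\eps$ to $\partial C^\eps$.

Round the corners of $C^\eps$ invariantly and transversely to this field.
The flow then makes $(A^\eps,N\cap A^\eps)$ an equivariant collar on $(\partial D^\eps,N\cap\partial D^\eps)$.
Hence $(C^\eps,N\cap C^\eps)$ is equivariantly diffeomorphic to the linear pair of Step~2.

\smallskip
We have produced the required ball-system for $X_I^\eps$, with the same cells and incidences as that of $X_I$.
In particular, $X_I^\eps$ is connected and has the same Euler characteristic as $X_I$.
Taking $|I|=n-2$ shows that the central surface is connected and has the same genus as $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
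An invariant triangulation $T$ exists by definition in the PL case.
In the smooth case it exists by the theorem of Illman~\cite{Ill} that every smooth action of a finite group is simplicial for some smooth triangulation.

In the barycentric subdivision of $T$, give the barycenter of each $d$--simplex the color $d+1$ modulo $n+1$.
This is a colored triangulation on which $G$ acts by color-preserving automorphisms.
The set $\{x_0=x_n=0\}$ is exactly the $(n-2)$--skeleton of $T$.
Now apply Theorem~\ref{thm:colored} and Proposition~\ref{prop:bridge} in the PL case, and Proposition~\ref{prop:smooth} in the smooth case.
\end{proof}

If $T$ is itself the barycentric subdivision of an invariant triangulation, then the fixed-point set of every subgroup is a subcomplex of $T$.
This gives the assertion about fixed-point sets made in the introduction.

\section{Diagrams and genus}\label{sec:diagrams}

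For $k\in J$, let $H_k=X_{J\setminus\{k\}}$.
These are the $3$--dimensional handlebodies bounded by $\Sigma$.
A \emph{multisection diagram} records, for each $k$, the boundary curves of a ball-system for $H_k$; we allow redundant curves.

\begin{proposition}\label{prop:diagram}
The multisection of Theorem~\ref{thm:colored} has an invariant diagram whose $k$th family of curves consists of disjoint isotopic copies of the $\{k,i\}$--cycles of $\Gamma\subset\Sigma$, for all colors $i\notin\{k-1,k,k+1\}$.
Moreover, for $\varnothing\neq I\subsetneq J$ and $k\in J\setminus I$,
\[
\chi(X_I)=\sum_{i\neq k-1,\,k}g_{(J\setminus I)\cup\{i,i+1\}}-\sum_{i\neq k-1,\,k,\,k+1}g_{(J\setminus I)\cup\{i\}}.
\]
\end{proposition}

\begin{proof}
The formula counts the cells found in Proposition~\ref{prop:cone}.
When $I=J\setminus\{k\}$, the disks over the chord $c_i$ correspond to the $\{k,i\}$--cycles.
The boundary of such a disk crosses each polygon of the cycle once, along the copy of $c_i$, from side $k$ to side $i$.
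The embedded cycle crosses the same polygons between the same sides, so the two curves are isotopic.
\end{proof}

For $n=3$, the two families are the $\{1,3\}$--cycles and the $\{0,2\}$--cycles, which form the classical Heegaard diagram of a gem~\cite{Gag,FGG}.

\begin{theorem}\label{thm:genus}
The multisection genus of a closed, connected PL manifold of dimension $n\geq3$ is at most its regular genus.
It is also at most $(n-1)(t-2)/4$ if the manifold has a colored triangulation with $t$ simplices of dimension $n$.
\end{theorem}

\begin{proof}
For the first statement, apply Theorem~\ref{thm:colored} to a colored triangulation realizing the regular genus.
For the second, the tiling of $\Sigma$ has $t$ faces, $(n+1)t/2$ edges, and $\sum_i g_{\{i,i+1\}}$ vertices.
So its genus is
\begin{equation}\label{eq:genus}
1+\frac{(n-1)t}{4}-\frac12\sum_{i\in\Z_{n+1}}g_{\{i,i+1\}},
\end{equation}
and each of the $n+1$ terms of the sum is at least one.
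\end{proof}

Barycentric subdivision multiplies the number of $n$--simplices by $(n+1)!$.
In each dimension, the genus in Theorem~\ref{thm:equiv} is therefore bounded by a linear function of the number of simplices of $T$, independently of $G$.
For $n=4$ and no group action, a linear bound was first given in~\cite{BHRT}.

\section{Examples}\label{sec:examples}

\subsection{Branched coverings}

The construction is also natural for maps that are not invertible.

\begin{corollary}\label{cor:maps}
Let $\pi\colon M'\to M$ be a finite-to-one PL map between closed, connected $n$--manifolds.
Then $M$ has a multisection whose preimage under $\pi$ is a multisection of $M'$.
\end{corollary}

\begin{proof}
Choose triangulations for which $\pi$ is simplicial.
It is injective on each simplex, so it preserves barycenters and their colors.
The maps to $\Delta$ given by the barycentric subdivisions thus satisfy $x'=x\circ\pi$.
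Apply Theorem~\ref{thm:colored} to both manifolds.
\end{proof}

This applies to every PL branched covering, regular or not, with no condition on the singularities of its branch set.
It also applies to the quotient map of a PL action whose orbit space is a closed PL manifold.

\subsection{Spheres and projective spaces}

\begin{example}
The double of $\Delta$ is a colored triangulation of $S^n$ with $t=2$, and it gives a multisection of genus zero.
If $M$ is oriented, then the dual graph of any colored triangulation is bipartite, so $x$ lifts to a color-preserving map from $M$ to this double.
Hence, for orientable $M$, every multisection in Theorem~\ref{thm:colored} is pulled back from this genus-zero multisection.
\end{example}

\begin{example}
The sphere $\{y\in\R^{n+1}:\sum|y_i|=1\}$ has a colored triangulation with $x_i=|y_i|$.
It descends to $\mathbb{RP}^n$, where $t=2^n$ and every bicolored cycle has length four.
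Thus $\mathbb{RP}^n$ is multisected according to which of the functions
\[
|y_j|-j^2|y_0|-(n-j)^2|y_n|,\qquad 1\leq j\leq n-1,
\]
is largest.
By~\eqref{eq:genus}, the genus is $1+(n-3)2^{n-3}$.
This multisection is equivariant for the group $\Z_2^n$ of sign changes of the homogeneous coordinates.
\end{example}

\section{Open questions}\label{sec:questions}

Meier and Scott~\cite{MS} show that an equivariant trisection is determined by an invariant diagram.
We have proved that invariant diagrams exist in all dimensions, but we have not addressed whether they determine the action.

\begin{question}
For $n\geq5$, is a PL equivariant multisection determined, up to equivariant PL homeomorphism, by an invariant diagram?
\end{question}

In dimension three, the regular genus equals the Heegaard genus~\cite{Gag}.
One can ask how much of this converse to Theorem~\ref{thm:genus} survives.

\begin{question}
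For fixed $n\geq5$, is the regular genus bounded above by a function of the multisection genus?
\end{question}

\end{document}
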